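\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmCp}{Theorem C$'$}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{Rmk}[Lemma]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\An}{\mathrm{An}}
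\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\title{Continuity of amoebae and of fibers of Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely presented morphism of schemes induces open maps of Berkovich
spaces over all Banach rings if and only if it is universally open.
This extends Jonsson's continuity theorem for hybrid spaces to arbitrary
bases and absolute values, and implies that amoebae and tropical
varieties vary continuously in every flat family. In the complex hybrid
case we prove more: a continuous section passes through every point.
We also show that flat morphisms of analytic spaces over $\Z$ or over a
hybrid field are open.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a closed subscheme of the torus $\G_m^n$ over a complete
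valued field $K$. Its \emph{tropicalization} $X^\trop\subset\R^n$
consists of the vectors $(-\log|z_1|,\dots,-\log|z_n|)$, where $z$ runs
through the points of $X$ in valued extensions of $K$. For $K=\C$ with
the usual absolute value $|\cdot|_\infty$ we get the \emph{amoeba}
$A_X$, and with $|\cdot|_\infty^\rho$, $0<\rho\le1$, we get the scaled
amoeba $\rho\cdot A_X$. The torus may be replaced by a toric variety $P$
if $\R^n$ is replaced by a partial compactification $P^\trop$.

Jonsson~\cite[Theorem~B]{Jon} proved that the scaled amoebae of a
one-parameter algebraic family of complex subvarieties of $P$ converge
to the tropicalization over $\C(\!(t)\!)$. Behind this lies the openness
of two maps of Berkovich spaces, whose targets are an interval and a
disc~\cite[Theorems~C and~C$'$]{Jon}. Here we determine exactly which
families have this openness property, over any base and any Banach ring.
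In Jonsson's own setting we strengthen it to the existence of sections.

We state the tropical result first. A scheme $Y$ over a Banach ring
$\cA$ has an analytification $Y^\An$, and each $y\in Y^\An$ has a
completed residue field $\cH(y)$; see~\S\ref{S:an}. If
$X\subset P\times Y$ is a closed subscheme, let $X_y^\trop\subset
P^\trop$ be the tropicalization of its base change to $\cH(y)$.

\begin{ThmA}
Let $\cA$ be a Banach ring, $Y$ an $\cA$-scheme, $P$ a toric variety and
$X\subset P\times Y$ a closed subscheme.
\begin{itemize}
\item[(i)] If $X\to Y$ is flat and locally of finite presentation, then
$y\mapsto X_y^\trop$ is continuous on $Y^\An$ in the sense of Kuratowski.
\item[(ii)] If $Y$ is integral and Noetherian and $P=\G_m^n$, then there
is a dense open subscheme $Y^\circ\subset Y$ such that
$y\mapsto X_y^\trop$ is continuous on $(Y^\circ)^\An$ for the Hausdorff
distance in $\R^n$.
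\end{itemize}
\end{ThmA}

The basic example is $\cA=\C$ with the \emph{hybrid norm}
$\max\{|\cdot|_\infty,|\cdot|_0\}$, where $|\cdot|_0$ is the trivial
norm. Then $Y^\An$ has a continuous map $\lambda$ to $[0,1]$. The fiber
over $\rho>0$ is $Y(\C)$, and the fiber over $0$ is the analytification
for $|\cdot|_0$. Take $Y=\G_m^r$ and a vector $w\in\R^r$ with rationally
independent entries. If $\rho_j\to0+$ and $a_j\in Y(\C)$ satisfy
$-\rho_j\log|a_j|_\infty\to w$ coordinatewise, then the points
$(\rho_j,a_j)$ converge in $Y^\An$ to the monomial valuation $y$ with
weights $w$. This valuation lies over the generic point of $Y$. Hence
\[
  \lim_{j\to\infty}\rho_j\cdot A_{X_{a_j}}=X_y^\trop
\]
for every $X$, and the convergence holds in the Hausdorff distance when
$P$ is a torus. The Kuratowski convergence for $r=0$ and $r=1$ is
Theorems~A$'$ and~B of~\cite{Jon}.

The characteristic may also change in the limit. For example, take
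$\cA=\Z$ and $Y=\Spec\Z[t]$. By~(i), the tropicalizations of a flat
family at $t=p^{1/j}$ over $\Q_p(p^{1/j})$, normalized by $|t|=e^{-1}$,
converge to its tropicalization over $\mathbf F_p(\!(t)\!)$.

\smallskip
Theorem~A is a consequence of our main result. We write
$\cM(\cA)=(\Spec\cA)^\An$.

\begin{ThmB}
Let $f\colon X\to Y$ be a morphism of schemes, locally of finite
presentation. The following are equivalent:
\begin{itemize}
\item[(i)] $f$ is universally open;
\item[(ii)] for every Banach ring $\cA$, every $\cA$-scheme $Y'$ and
every morphism $Y'\to Y$, the map $(X\times_YY')^\An\to(Y')^\An$ is open;
\item[(iii)] for every Banach ring $\cA$ and every morphism
$\Spec\cA\to Y$, the map $(X_\cA)^\An\to\cM(\cA)$ is open.
\end{itemize}
For a morphism of complex algebraic varieties, they are also equivalent
to the openness of the single map $f^\An\colon X^\An\to Y^\An$ defined by
the hybrid norm.
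\end{ThmB}

In particular, flat morphisms of finite presentation have open
analytifications over every Banach ring. Jonsson's Theorems~C and~C$'$
follow by taking $\cA=\C$ with the hybrid norm, and for $Y$ a point or an
open subset of $\G_m$. Finite presentation cannot be weakened to finite
type (Remark~\ref{R:ft}). When $f$ is not universally open we can still
compute all limits of its fibers (Proposition~\ref{P:limit}).

For a complex variety $X$, the openness of $\lambda\colon X^\An\to[0,1]$
shows that every non-Archimedean point is the limit of a net of complex
points; compare~\cite[\S3]{Bou}. Since $X^\An$ is in general not first
countable, this does not even provide a sequence. We show that there is
always a path.

\begin{ThmC}
Let $X$ be a complex algebraic variety, analytified with respect to the
hybrid norm. Then every point of $X^\An$ lies on a continuous section of
$\lambda\colon X^\An\to[0,1]$.
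\end{ThmC}

Thus, if $X$ is irreducible and $v$ is any real valuation of $\C(X)$
that is trivial on $\C$, there is one continuous arc
$\gamma\colon(0,\delta]\to X(\C)$ such that
\[
  v(g)=\lim_{\tau\to0+}\frac{\log|g(\gamma(\tau))|_\infty}{\log\tau}
  \qquad\text{for all $g\in\C(X)^*$}.
\]
Theorem~C$'$ in~\S\ref{S:arcs} is a relative version. The same method
shows that closures in $X^\An$ can be computed with sequences
(Corollary~\ref{C:FU}). Over a general Banach ring, paths need not lift
(Remark~\ref{R:nolift}).

Our last result concerns families that need not be algebraic. Analytic
spaces are understood in the sense of Lemanissier and Poineau~\cite{LP}.

\begin{ThmD}
Let $\cA$ be the ring of integers of a number field, or a nontrivially
valued field with its hybrid norm. Then every flat morphism of
$\cA$-analytic spaces is open.
\end{ThmD}

Here some restriction on $\cA$ is necessary (Remark~\ref{R:an}).

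\smallskip
The proof in~\cite{Jon} uses resolution of singularities and estimates
near monomial valuations. We argue differently. Points converging in
$Y^\An$ along an ultrafilter define a valuation ring $V$ and a morphism
$\Spec V\to Y$. Approximating a point of the limit fiber then amounts to
lifting a point of $X$ from the residue field of $V$ to $V$, which is an
algebraic problem. Theorem~C follows from Theorem~B and a countability
property of semialgebraic sets.

\medskip
We turn to earlier work. For hypersurfaces in a torus, the Hausdorff
convergence of scaled amoebae is due to Rullg{\aa}rd~\cite{Rul} and
Mikhalkin~\cite{Mik}. Gubler~\cite[Cor.~11.13]{Gub} proved a
non-Archimedean version of~\cite[Theorem~A]{Jon}, and Jonsson suggested
reproving it by means of Berkovich spaces. This is the case of our
Theorem~A where $Y$ is a point and $\cA$ is a non-Archimedean field with
its hybrid norm. Hybrid spaces originate in~\cite{Berk09}, with a
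precursor in~\cite{MS}.

Over a single valued field, the openness of flat morphisms is well known:
see Douady~\cite{Dou} for complex spaces and Ducros~\cite[Ch.~9]{Duc}
for non-Archimedean morphisms without boundary. Ducros and
Loeser~\cite{DL} give a valuative proof for stable completions of
varieties. For a class of Banach rings containing those in Theorem~D,
Lemanissier and Poineau prove openness results for finite morphisms and
for projections to $\cM(\cA)$~\cite[\S5.6, Ch.~6]{LP}, and
Berger~\cite{Berger} develops the theory of \'etale and smooth morphisms.
Our proof of Theorem~D relies on their foundational results.
Roy~\cite{Roy} proves openness over hybrid fields for quasi-finite
morphisms to a normal variety of the same dimension, and constructs
convergent lifts of sequences in the setting of group actions. He records
as open the question of whether hybrid spaces are angelic, reporting
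positive answers over $\C$ by Lemanissier and Gong in dimension at most
two. Corollary~\ref{C:FU} answers it for all complex varieties.

The construction of a valued field from an ultraproduct goes back to
Robinson~\cite{LR}. It has been applied to degenerations
in~\cite{Ale,DHL,FG}, and absolute values that may take the value
$\infty$ are studied in~\cite{Sed}. The idea of meeting countably many
asymptotic conditions with one continuous function is
Hausdorff's~\cite{Hau}.

\medskip
After topological preliminaries in~\S\ref{S:top}, we prove Theorem~B
in~\S\ref{S:an} and deduce Theorem~A in~\S\ref{S:trop}. Theorems~C
and~C$'$ are proved in~\S\ref{S:arcs}, and Theorem~D
in~\S\ref{S:analytic}.

\section{Limits of subspaces}\label{S:top}

Let $\cU$ be an ultrafilter on a set $I$. A property holds for
\emph{almost all} $i$ if it holds on a member of $\cU$. Given subsets
$S_i$ of a topological space $E$, let $\lim_\cU S_i$ be the set of points
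each of whose neighborhoods meets $S_i$ for almost all $i$. This set is
closed.

\begin{Lemma}\label{L:open}
Let $f\colon E\to B$ be a map of topological spaces. Suppose that
$f^{-1}(b)\subset\lim_\cU f^{-1}(b_i)$ whenever a family $(b_i)$
converges to $b$ along an ultrafilter $\cU$. Then $f$ is open.
\end{Lemma}
\begin{proof}
Let $U\subset E$ be open, and suppose that $b\in f(U)$ is not an interior
point of $f(U)$. Then some ultrafilter on $I=B\setminus f(U)$ converges
to $b$. But $U$ meets $f^{-1}(b)$ and none of the fibers over $I$, a
contradiction.
\end{proof}

A family $(S_b)_{b\in B}$ of subsets of $E$ is \emph{continuous in the
sense of Kuratowski} if $\{(b,s)\mid s\in S_b\}$ is closed in $B\times E$
and $\{b\mid S_b\cap U\neq\emptyset\}$ is open for every open
$U\subset E$.

\begin{Lemma}\label{L:dist}
For such a family in $E=\R^n$, the function
$b\mapsto\dist(0,S_b)\in[0,\infty]$ is continuous.
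\end{Lemma}
\begin{proof}
Let $r\geq0$. The set where the function is $<r$ is open by the second
condition. The set where it is $\le r$ is closed by the first condition
and the compactness of the closed ball of radius $r$.
\end{proof}

\section{Analytification and flat limits}\label{S:an}

All rings are commutative with unit. Let $\cA$ be a Banach ring and $B$
an $\cA$-algebra. Following~\cite{Berk90,Berk09}, let $(\Spec B)^\An$ be
the set of multiplicative seminorms on $B$ that are bounded on $\cA$ by
its norm, with the topology of pointwise convergence. It is a regular
Hausdorff space. Gluing defines $X^\An$ for any $\cA$-scheme $X$. A point
$x\in X^\An$ is an absolute value on the residue field of a point of $X$,
and $\cH(x)$ is the completion of that field. When $\cA$ is a complete
valued field we write $X^\an$.

For $\cA=(\Z,|\cdot|_\infty)$ the boundedness condition is automatic.
If $X\to Y$ is a morphism of $\cA$-schemes, then $Y^\An$ is a subspace of
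the analytification of $Y$ over $\Z$, and $X^\An$ is its full preimage in
the analytification of $X$ over $\Z$. Thus openness over $\Z$ implies
openness over $\cA$.

We use three standard facts.
\begin{itemize}
\item[(F1)] An ultrafilter on $(\Spec B)^\An$ converges as soon as
$|b|$ has a finite limit for each $b$ in a set of generators of the
$\cA$-algebra $B$.
\item[(F2)] Let $X\to Y$ be a morphism of affine $\cA$-schemes, let
$y\in Y^\An$, and let $K$ be a complete valued extension of $\cH(y)$.
Then $(X_K)^\an\to X^\An$ is continuous and closed, and its image is the
fiber $X^\An_y$ over $y$.
\item[(F3)] If $K$ is complete, algebraically closed and nontrivially
valued, and $Z$ is of finite type over $K$, then $Z(K)$ is dense in
$Z^\an$.
\end{itemize}
For (F1), the triangle inequality makes the limit finite for all $b\in B$,
and these limits form a multiplicative seminorm. Closedness in (F2)
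follows from (F1). The statement about the image holds because two
complete valued extensions of $\cH(y)$ embed in a common one. Finally,
(F3) follows from~\cite[Prop.~2.1.15]{Berk90} if $K$ is non-Archimedean,
and from the Gelfand--Mazur theorem otherwise.

\subsection{The limit field}\label{S:field}
Let $\cA=\Z$ and $Y=\Spec R$. Suppose that points $y_i\in Y^\An$ converge
to $y$ along an ultrafilter $\cU$. For each $i$, choose a complete
algebraically closed extension $K_i$ of $\cH(y_i)$ containing an element
of absolute value $2$. If $y_i$ is Archimedean, take the algebraic
closure. Otherwise, adjoin a variable with the Gauss norm of radius $2$
and take the completed algebraic closure.

The ultraproduct $K=\prod_iK_i/\cU$ is an algebraically closed field.
For $a=(a_i)\in K$ put $|a|=\lim_\cU|a_i|\in[0,\infty]$, and set
\[
  V=\{a\in K\mid |a|<\infty\},\qquad
  \fm=\{a\in K\mid |a|=0\},\qquad k=V/\fm.
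\]
Then $V$ is a valuation ring of $K$ with maximal ideal $\fm$. Its residue
field $k$ is algebraically closed, and $|\cdot|$ induces an absolute
value on $k$ that takes the value $2$. Moreover $k$ is complete. Indeed,
it is the quotient of the Banach ring of bounded families $(a_i)$ by a
closed ideal, and the quotient norm is $|\cdot|$.

Since $\lim_\cU|r|_{y_i}=|r|_y<\infty$ for $r\in R$, the maps $R\to K_i$
induce a homomorphism $R\to V$. This makes $k$ a valued extension of
$\cH(y)$.

\subsection{The limit of the fibers}
Let $X=\Spec B$, where $B=R[z_1,\dots,z_n]/(g_1,\dots,g_m)$. Let $B'$ be
the image of $B\otimes_RV$ in $B\otimes_RK$. We call
\[
  Z=\Spec(B'\otimes_Vk)\subset X_k
\]
the \emph{flat limit}. It is the special fiber of the schematic closure
of $X_K$ in $X_V$. Points of $X$ with values in an $R$-algebra are always
taken over $R$.

\begin{Lemma}\label{L:lift}
The image of the reduction map $X(V)\to X(k)$ is $Z(k)$.
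\end{Lemma}
\begin{proof}
A homomorphism of $V$-algebras $B\otimes_RV\to V$ kills the $V$-torsion,
so it factors through $B'$. This gives one inclusion.

For the other, we may assume $V\neq K$. Let $\bar a\in Z(k)$, with
maximal ideal $\fn\subset B'$, and let $c\in V^n$ lift its coordinates.
The $V$-module $B'$ is torsion free, hence flat. By going down there is a
prime $\fq\subset\fn$ with $\fq\cap V=0$. Let $L$ be the fraction field
of $B'/\fq$, and $W$ a valuation ring of $L$ dominating
$(B'/\fq)_\fn$. Then $W$ dominates $V$, so $W\cap K=V$. The images of
$z_1,\dots,z_n$ in $L$ solve the system
\[
  g_1(z)=\dots=g_m(z)=0,\qquad
  z_j-c_j\ \text{lies in the maximal ideal for all $j$}.
\]
By Robinson's theorem~\cite{Rob}, an algebraically closed field with a
nontrivial valuation ring is existentially closed in every valued
extension. Hence the system has a solution in $(K,V)$, and this solution
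lifts $\bar a$.
\end{proof}

\begin{Prop}\label{P:limit}
The set $\lim_\cU X^\An_{y_i}$ is the image of $Z^\an$ in $X^\An$.
\end{Prop}
\begin{proof}
Let $S$ be this image. It is closed by (F2).

Consider $a\in X(V)$, represented by a family $a_i\in K_i^n$. There are
finitely many equations $g_l$, so $a_i\in X(K_i)$ for almost all $i$.
Let $x_i\in X^\An_{y_i}$ be the image of $a_i$, and $x\in X^\An$ the
image of the reduction $\bar a\in X(k)$. For $b\in B$ we have
\begin{equation}\label{e:lim}
  \lim\nolimits_\cU|b|_{x_i}=\lim\nolimits_\cU|b(a_i)|=|b(\bar a)|=|b|_x,
\end{equation}
so $x_i\to x$ along $\cU$. By Lemma~\ref{L:lift}, the closed set
$\lim_\cU X^\An_{y_i}$ therefore contains the image of $Z(k)$. By (F3) it
contains $S$.

Conversely, let $x'\in\lim_\cU X^\An_{y_i}$, and let $N$ be a closed
neighborhood of $x'$ on which all $|z_j|$ are bounded. For almost all $i$
the interior of $N$ meets $X^\An_{y_i}$. By (F2) and (F3) it then
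contains the image $x_i$ of some $a_i\in X(K_i)$. The coordinates of the
$a_i$ are bounded, so these points define an element of $X(V)$.
By~\eqref{e:lim} and Lemma~\ref{L:lift}, the $x_i$ converge to a point of
$S$, which lies in $N$. Such sets $N$ form a basis of neighborhoods of
$x'$, so $x'\in S$.
\end{proof}

\subsection{Proof of Theorem~B}
Assume (i). The hypotheses on $f$ are stable under base change and
restriction to open subschemes. To prove (ii) it therefore suffices to
show that $f^\An$ is open when $\cA=\Z$ and $X$, $Y$ are affine.

Let $y_i\to y$ as in~\S\ref{S:field}. Since $X_V\to\Spec V$ is open, the
image of any nonempty open set contains the generic point. So $X_K$ is
dense in $X_V$, and $Z=X_k$ as sets. Proposition~\ref{P:limit} and (F2)
give $\lim_\cU X^\An_{y_i}=X^\An_y$. By Lemma~\ref{L:open}, $f^\An$ is
open. This proves (ii), and (iii) is a special case of (ii).

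\smallskip
Now assume that (i) fails. Then there are a morphism $\Spec R\to Y$ and
an affine open subset $U\subset X_R$ whose image $C\subset\Spec R$ is not
open. By Chevalley's theorem $C$ is constructible, so it is not stable
under generization. After a further base change we may thus assume that
$R$ is a valuation ring, and that $C$ contains the closed point but not
the generic point.

The set $C$ is a Boolean combination of finitely many sets $\{g=0\}$,
with $g$ a nonzero nonunit. Each of these cuts the totally ordered set
$\Spec R$ between the two adjacent primes
\[
  \fq_g=\bigcap_jg^jR\quad\subset\quad\mathfrak p_g=\sqrt{gR}.
\]
Membership in $C$ can only change at these cuts. Hence $\fq_g\notin C$
and $\mathfrak p_g\in C$ for one such $g$.

The ring $\cA=(R/\fq_g)_{\mathfrak p_g}$ is a valuation ring of rank one,
defined by a real absolute value $|\cdot|$. The trivial norm makes it a
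Banach ring. As $s\to\infty$, the points $|\cdot|^s\in\cM(\cA)$ converge
to the trivial absolute value of the residue field. The image of the open
set $(U_\cA)^\An$ contains this limit but none of the points $|\cdot|^s$.
Thus (iii) fails.

\smallskip
Finally, let $f$ be a morphism of complex varieties such that $f^\An$ is
open for the hybrid norm. Restricting to $\lambda^{-1}(1)$, we see that
$X(\C)\to Y(\C)$ is open, and hence so is its product with the identity
of $\C^r$. A constructible set that is open in the Euclidean topology is
Zariski open. Therefore $X\times\A^r\to Y\times\A^r$ is open for all $r$.
This condition is equivalent to universal
openness~\cite[Tag~0F31]{Stacks}. \qed

\begin{Rmk}\label{R:ft}
Theorem~B is false for morphisms of finite type. Let $R$ be the ring of
eventually constant complex sequences, with idempotents $e_j$, so that
$Y=\Spec R=\N\cup\{\infty\}$. Define $X\subset\A^1_Y$ by the equations
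$e_jz(z-1)\cdots(z-j)=0$. The fiber over $j$ has $j+1$ points, and the
fiber over $\infty$ is $\A^1$.

Let $h=\sum_{l\le d}h_lz^l$ with $h_l\in\cO(Y\times\A^r)$. Away from the
finitely many isolated points $j<d$, the image of
$\{h\neq0\}\subset X\times\A^r$ is $\bigcup_l\{h_l\neq0\}$. It follows
that $X\to Y$ is universally open. But over $(\C,|\cdot|_\infty)$, the
open set $\{\operatorname{Im}z>0\}$ has image $\{\infty\}$, which is not
open.
\end{Rmk}

\section{Tropicalization in families}\label{S:trop}

We regard toric varieties as schemes over $\Z$. If $P$ is covered by the
charts $U_\sigma=\Spec\Z[S_\sigma]$, then $P^\trop$ is glued from the
spaces
$U_\sigma^\trop=\operatorname{Hom}(S_\sigma,\R\cup\{+\infty\})$;
see~\cite[\S3]{Jon}. It is compact when $P$ is complete. For an
$\cA$-scheme $Y$, taking $-\log|\cdot|$ of characters defines a
continuous map $\trop\colon(P\times Y)^\An\to P^\trop$. Together with the
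projection it gives
\[
  \Trop\colon(P\times Y)^\An\to P^\trop\times Y^\An .
\]
For $X\subset P\times Y$ we have $X_y^\trop=\trop(X_y^\An)$. By (F2), this
set may be computed over any complete valued extension of $\cH(y)$.

\begin{Lemma}\label{L:trop}
The map $\Trop$ is closed and surjective.
\end{Lemma}
\begin{proof}
Closedness is local on the target, so let $P=U_\sigma$ and $Y=\Spec R$.
If an ultrafilter on the source has convergent image, then $|b|$ has a
finite limit for all $b$ in $R$ or $S_\sigma$. By (F1) the ultrafilter
converges, which proves closedness. For surjectivity, extend $\cH(y)$ to
a field with value group $\R_+^*$ and use that every orbit in $P$ is a
split torus.
\end{proof}

\subsection{Proof of Theorem~A}
For (i), the set $\{(w,y)\mid w\in X_y^\trop\}$ equals $\Trop(X^\An)$,
which is closed by Lemma~\ref{L:trop}. If $U\subset P^\trop$ is open,
then $\{y\mid X_y^\trop\cap U\neq\emptyset\}$ is the image of
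$X^\An\cap\trop^{-1}(U)$, which is open by Theorem~B.

\smallskip
For (ii), we apply (i) to a compactification of the family of translates
of $X$. Let $T=\G_m^n\subset\PP^n$. After shrinking $Y$, the schematic
closure of $X$ in $\PP^n\times Y$ is flat over $Y$. It defines a morphism
$h$ from $Y$ to a Hilbert scheme $H$ of $\PP^n_\Z$. The Pl\"ucker
embedding $H\subset\PP^N_\Z$ is $T$-equivariant, with $T$ acting
diagonally by characters $\chi_0,\dots,\chi_N$. Shrinking $Y$ again, we
may write $h=[h_0:\dots:h_N]$, where each $h_j\in\cO(Y)$ is zero or
invertible. We claim that this $Y$ can serve as $Y^\circ$.

Let $J=\{j\mid h_j\neq0\}$. Choose a complete toric variety $Q$ such that,
on each cone of its fan, one of the linear forms given by the
$\chi_j^{-1}$, $j\in J$, is everywhere smallest. The morphism
\[
  T\times Y\to\PP^N,\qquad
  (u,y)\mapsto u^{-1}\cdot h(y)=[\chi_j(u)^{-1}h_j(y)]_j
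\]
extends to $Q\times Y$. Indeed, on each chart, division by the
corresponding character makes all coordinates regular and one of them
invertible. Since $Q\times Y$ is integral, the extension takes values in
$H$.

Pull back the universal family and intersect it with $T$. We obtain a
closed subscheme $Z\subset T\times(Q\times Y)$, flat over $Q\times Y$,
whose fiber over $(u,y)\in T\times Y$ is $u^{-1}X_y$. The identity
$Z_{u\cdot b}=u^{-1}Z_b$ holds on $T\times Y$, and by density on
$Q\times Y$. By (i) and Lemma~\ref{L:dist}, the function
\[
  D\colon(Q\times Y)^\An\to[0,1],\qquad
  D(b)=\min\{1,\dist(0,Z_b^\trop)\}
\]
is continuous.

Suppose that $\Trop(b)=\Trop(b')$. Represent $b$ and $b'$ by points with
values in a common valued field $L$ that have the same image in $Y(L)$.
They lie in the same orbit of $Q$, and the projection of $T$ onto this
orbit splits. Hence $b'=u\cdot b$ for some $u\in T(L)$ with $\trop(u)=0$,
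so $D(b)=D(b')$. By Lemma~\ref{L:trop}, $D$ descends to a continuous
function $\bar D$ on $Q^\trop\times Y^\An$, and
\[
  \bar D(w,y)=\min\{1,\dist(w,X_y^\trop)\}\qquad\text{for $w\in\R^n$}.
\]

Fix $y_0\in Y^\An$ and $0<\varepsilon<1$. As $Q^\trop$ is compact, there
is a neighborhood of $y_0$ on which
$\sup_w|\bar D(w,y)-\bar D(w,y_0)|<\varepsilon$. Taking $w$ in
$X_y^\trop$ and in $X_{y_0}^\trop$, we find that these two sets are at
Hausdorff distance at most $\varepsilon$. \qed

\section{Arcs in hybrid spaces}\label{S:arcs}

In this section $\cA=\C$ with the hybrid norm. Let $X\subset\C^n$ be an
affine variety. The Archimedean part $\lambda^{-1}((0,1])$ of $X^\An$ is
homeomorphic to $(0,1]\times X(\C)$, with $(\rho,a)$ corresponding to the
seminorm $g\mapsto|g(a)|_\infty^\rho$~\cite[Lemma~2.1]{Berk09}. We use
the parameter $\tau=e^{-1/\rho}$ and identify this part with the
semialgebraic set
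\[
  (0,e^{-1}]\times X(\C)\subset\R\times\C^n .
\]
The sets $\{|g|<e^{-q}\}$ and $\{|g|>e^{-q}\}$, with $g\in\cO(X)$ and
$q\in\Q$, generate the topology of $X^\An$. Call their finite
intersections \emph{basic open sets}. On the Archimedean part the two
conditions read $|g(a)|_\infty<\tau^q$ and $|g(a)|_\infty>\tau^q$. So the
Archimedean part of a basic open set is semialgebraic.

Let $Y\subset\C^m$ be an affine variety. A continuous arc
$\gamma\colon(0,\delta]\to Y(\C)$ is \emph{non-oscillating} if, for every
semialgebraic $S\subset\R\times\C^m$, either $S$ or its complement
contains $(\tau,\gamma(\tau))$ for all small $\tau$. Semialgebraic arcs
have this property.

\begin{ThmCp}
Let $f\colon X\to Y$ be a universally open morphism of complex varieties,
with $Y$ affine, and let $x\in X^\An$. Let $\gamma$ be a non-oscillating
arc in $Y(\C)$ such that $(\tau,\gamma(\tau))\to f^\An(x)$ as $\tau\to0$.
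Then, for small $\tau$, $\gamma$ has a continuous lift $\tilde\gamma$ to
$X(\C)$ such that $(\tau,\tilde\gamma(\tau))\to x$.
\end{ThmCp}

For example, let $Y\subset\G_m$ be open and $\gamma(\tau)=e^{i\theta}\tau$.
Then $(\tau,\gamma(\tau))$ runs along a radius of the disc
$\{|t|=e^{-1}\}\subset\G_m^\An$ considered in~\cite[Theorem~C$'$]{Jon}.
So near the center, each radius lifts through each point of the central
fiber. The family $z^2=t$ shows that a section over a whole disc need not
exist. We do not know whether Theorem~C$'$ holds for oscillating arcs.

\subsection{Semialgebraic ultrafilters}
The next two lemmas are probably familiar in real algebraic geometry, for
which our reference is~\cite{BCR}.

\begin{Lemma}\label{L:short}
Let $F$ be an ordered field of finite transcendence degree over $\R$.
Then every subset of $F$ has a countable cofinal subset.
\end{Lemma}
\begin{proof}
Otherwise there is a strictly increasing family
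$(a_\beta)_{\beta<\omega_1}$ in $F$. Let $v$ be the valuation whose ring
is the convex hull of $\R$. Its residue field is $\R$, and its value
group $\Gamma$ has finite rational rank, so is countable. Every monotone
map from $\omega_1$ to $\Gamma$ or to $\R$ is eventually constant.

For fixed $\beta$, the value $v(a_{\beta'}-a_\beta)$ is nonincreasing in
$\beta'>\beta$. Call its eventual value $v_\beta$. Then $v_\beta$ is
nondecreasing in $\beta$. After discarding an initial segment, we have
$v_\beta=v(c)$ for all $\beta$ and some $c>0$ in $F$. For large $\beta$
the elements $(a_\beta-a_0)/c$ lie in the valuation ring. Their residues
are nondecreasing, hence constant from some index $\beta$ on. Then
$v(a_{\beta'}-a_\beta)>v(c)$ for all $\beta'>\beta$, which contradicts
$v_\beta=v(c)$.
\end{proof}

\begin{Lemma}\label{L:count}
Every ultrafilter $\alpha$ of the Boolean algebra of semialgebraic
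subsets of $\R^N$ has a countable basis.
\end{Lemma}
\begin{proof}
There are a real closed field $F\supset\R$ and a point $a\in F^N$ such
that $\alpha$ consists of the sets whose extension to $F$ contains $a$;
see~\cite[\S\S7.1--7.2]{BCR}. Let $F_l$ be the real closure of
$\R(a_1,\dots,a_l)$ in $F$. Every element of $F_l$ is the value at
$(a_1,\dots,a_l)$ of a semialgebraic function defined over $\R$.

For $0\le l<N$ we impose countably many semialgebraic conditions on a
point $x$, all satisfied by $a$. If
$a_{l+1}=\varphi(a_1,\dots,a_l)\in F_l$, we require
$x_{l+1}=\varphi(x_1,\dots,x_l)$. Otherwise we require
\[
  x_{l+1}>\varphi(x_1,\dots,x_l)\quad\text{and}\quad
  x_{l+1}<\psi(x_1,\dots,x_l).
\]
Here $\varphi(a_1,\dots,a_l)$ runs through a countable cofinal subset of
$\{b\in F_l\mid b<a_{l+1}\}$, and $\psi(a_1,\dots,a_l)$ through a
countable coinitial subset of $\{b\in F_l\mid b>a_{l+1}\}$. These subsets
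exist by Lemma~\ref{L:short}.

Suppose that a point $a'$ over another real closed extension of $\R$
satisfies all the conditions. The ordering of a simple extension of a
real closed field is determined by the cut of the generator. By induction
on $l$, we get isomorphisms $F_l\simeq F'_l$ of ordered fields over $\R$
that send $a_j$ to $a'_j$ for $j\le l$. So $a'$ also defines $\alpha$.

We have found countably many members of $\alpha$ that belong together to
no other ultrafilter. Each $S\in\alpha$ contains a finite intersection of
them, since otherwise they would lie in an ultrafilter with the
complement of $S$.
\end{proof}

\subsection{Proof of Theorems~C and~C$'$}
We start with Theorem~C$'$. We may assume that $X$ is a closed subvariety
of $Y\times\C^n$. Let
$\pi\colon\R\times\C^m\times\C^n\to\R\times\C^m$ be the projection.

Let $U$ be a basic open neighborhood of $x$, and $S\subset\R\times\C^m$ a
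semialgebraic set containing $(\tau,\gamma(\tau))$ for small $\tau$. By
Theorem~B the set $f^\An(U)$ is open, so it too contains
$(\tau,\gamma(\tau))$ for small $\tau$. Hence the semialgebraic set
$U\cap\pi^{-1}(S)$ is nonempty. These sets are stable under finite
intersections, so they all belong to one ultrafilter $\alpha$ of
semialgebraic sets.

Every semialgebraic set is a finite union of cylindrical
cells~\cite[\S2.3]{BCR}. Such a cell $C$ is homeomorphic over $\pi(C)$ to
$\pi(C)\times(0,1)^d$ for some $d\ge0$. By Lemma~\ref{L:count}, $\alpha$
has a basis of cells
\[
  (0,e^{-1}]\times X(\C)\supset C_1\supset C_2\supset\cdots.
\]
The set $\pi(C_j)$ contains $(\tau,\gamma(\tau))$ for small $\tau$.
Otherwise its complement $S$ would do so, because $\gamma$ is
non-oscillating, and $\alpha$ would contain the disjoint sets $C_j$ and
$\pi^{-1}(S)$.

Choose numbers $\tau_j$ strictly decreasing to $0$ such that
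$(\tau,\gamma(\tau))\in\pi(C_j)$ for $0<\tau\le\tau_j$. Choose
$c_j\in C_j$ above $(\tau_j,\gamma(\tau_j))$. Both $c_j$ and $c_{j+1}$
lie in $C_j$. Linear interpolation in the factor $(0,1)^d$ gives a
continuous lift of $(\tau,\gamma(\tau))$ over $[\tau_{j+1},\tau_j]$ that
stays in $C_j$ and joins these two points. Together these lifts define
$\tilde\gamma$ on $(0,\tau_1]$. For $\tau\le\tau_j$ we have
$(\tau,\tilde\gamma(\tau))\in C_j$. Every basic open neighborhood of $x$
contains some $C_j$, so Theorem~C$'$ follows.

\smallskip
For Theorem~C we may assume that $X$ is affine. If $\lambda(x)>0$, then
$x$ comes from a point $a\in X(\C)$ and lies on the section
$\rho\mapsto(g\mapsto|g(a)|_\infty^\rho)$, where $|\cdot|_\infty^0$ means
$|\cdot|_0$. If $\lambda(x)=0$, apply Theorem~C$'$ with $Y$ a point, and
extend $\tilde\gamma$ by a constant to $(0,e^{-1}]$. \qed

\begin{Cor}\label{C:FU}
Let $X$ be a complex algebraic variety and $S\subset X^\An$ any subset.
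Every point $x$ in the closure of $S$ is the limit of a sequence in $S$.
\end{Cor}
Since $X^\An$ is locally compact and countable at infinity, this means
that it is angelic.
\begin{proof}
We may assume that $X$ is affine. The Archimedean part is open and
metrizable, so let $\lambda(x)=0$. If $x$ is in the closure of
$S\cap\lambda^{-1}(0)$, we use Poineau's theorem that the statement holds
for analytic spaces over a non-Archimedean field~\cite{Poi13b}.
Otherwise some ultrafilter on the Archimedean part of $S$ converges to
$x$. It induces an ultrafilter of semialgebraic sets, which has a
decreasing basis $(C_j)$ by Lemma~\ref{L:count}. Any points
$s_j\in C_j\cap S$ then converge to $x$.
\end{proof}

\begin{Rmk}\label{R:nolift}
Over a general Banach ring, paths need not lift through a given point,
even for the affine line. Consider rings of continuous functions
$a\colon(0,1]\to\C$ that contain $\C$ and in which every element has a
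finite limit $\lim_{\rho\to0}|a(\rho)|_\infty^\rho$. By Zorn's lemma
there is a maximal such ring $R$. Let $\cA$ be its completion for the
norm $\sup_\rho|a(\rho)|_\infty^\rho$. The seminorms
$a\mapsto|a(\rho)|_\infty^\rho$ and their limit form a path
$[0,1]\to\cM(\cA)$.

A lift of this path to $(\Spec\cA[z])^\An$ near $0$ is given, for
$\rho>0$, by a continuous function $z=b(\rho)$. Extend $b$ by a constant
to $(0,1]$. Continuity of the lift at $0$ shows that $R[b]$ is again a
ring of the above kind, so $b\in R$. Thus the lift starts at a zero of
$z-b\in\cA[z]$, and never at the Gauss point of the fiber.
\end{Rmk}

\section{Analytic families}\label{S:analytic}

Let $\cA$ be as in Theorem~D. An $\cA$-analytic space is locally a closed
analytic subspace of an open subset of some $(\A^N_\cA)^\An$. A morphism
is flat if it induces flat maps of local rings. The hypothesis on $\cA$
enters only through the following results.
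\begin{itemize}
\item[(G1)] The local rings are Noetherian~\cite{Poi13a}. Morphisms
$X\to\A^d_Y$ over $Y$ correspond to $d$-tuples of functions on $X$. The
fiber of $f\colon X\to Y$ over $y$ is an $\cH(y)$-analytic space $X_y$,
with underlying space $f^{-1}(y)$ and the same completed residue
fields~\cite[Ch.~4]{LP}.
\item[(G2)] If $x$ is isolated in its fiber under a morphism $p$, then
$p$ induces a finite morphism between suitable open neighborhoods of $x$
and $p(x)$~\cite[Thm.~5.2.9]{LP}. If $p\colon X\to W$ is finite, then
$p_*\cO_X$ is coherent, with stalks
$\bigoplus_{p(x)=w}\cO_{X,x}$~\cite[Ch.~5]{LP}.
\item[(G3)] If a morphism $W\to Y$ sends $w$ to $y$, then the local
homomorphism $\cO_{W,w}/\fm_y\cO_{W,w}\to\cO_{W_y,w}$ is
flat~\cite[Thm.~4.3]{Berger}.
\end{itemize}

\begin{Lemma}\label{L:proj}
Let $X\to Y$ be a morphism, and $y\in Y$ a point with
$X_y\neq\emptyset$. After replacing $X$ by an open subset, there are an
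open subset $W\subset\A^d_Y$, a finite $Y$-morphism $p\colon X\to W$ and
a point $w\in p(X_y)$ at which the pullback of $p_*\cO_X$ to $W_y$ is
free.
\end{Lemma}
\begin{proof}
We may assume that $X$ is embedded in an open subset of an affine space.

First let $y$ be non-Archimedean. For an extension $L/K$ of
non-Archimedean fields, let $d(L/K)$ be the transcendence degree of the
residue extension plus the rational rank of $|L^*|/|K^*|$. This number is
additive in towers. The dimension of a $K$-analytic space is the supremum
of $d(\cH(x)/K)$ over its points, and a space of dimension zero is
discrete. If a point $w$ of affine $d$-space has $d(\cH(w)/K)=d$, then
its local ring is a field. For these facts see~\cite[\S1.4, \S3.2]{Duc}.

Let $d=\dim X_y$, and choose $x\in X_y$ with $d(\cH(x)/\cH(y))=d$. The
residue field of $\cO_{X,x}$ is dense in $\cH(x)$. So there are $d$
functions near $x$ defining a morphism $p$ to $\A^d_Y$ such that $w=p(x)$
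satisfies $d(\cH(w)/\cH(y))=d$. By additivity, $p^{-1}(w)$ has dimension
zero over $\cH(w)$. Hence (G2) applies at $x$. Freeness is automatic,
since $\cO_{W_y,w}$ is a field.

Now let $y$ be Archimedean. Then $X_y$ is a complex analytic space, or
the quotient of one by complex conjugation. Choose a smooth point of the
reduction of this complex space, with image $x\in X_y$. Some $d$ of the
ambient coordinates form a chart there, and they define $p$. The point
$x$ is isolated in its fiber, so (G2) applies. Moreover, $p(X_y)$
contains a nonempty open subset of $W_y$. A coherent sheaf on $W_y$ is
locally free on a dense open subset, so a suitable $w$ exists.
\end{proof}

\subsection{Proof of Theorem~D}
Let $f\colon X\to Y$ be flat. Open subsets of $X$ are also flat over $Y$,
so it suffices to show that $f(X)$ is a neighborhood of any $y\in f(X)$.
We may assume that $Y$ is embedded in an open subset of
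$(\A^m_\cA)^\An$, and that $p\colon X\to W$ and $w$ are as in
Lemma~\ref{L:proj}.

Put $\cG=p_*\cO_X$, $B=\cO_{W,w}$ and $M=\cG_w$. By (G2), $M$ is a
nonzero finite $B$-module that is flat over $\cO_{Y,y}$. The module
$M\otimes_B\cO_{W_y,w}$ is free. By (G3) and faithfully flat descent,
$M/\fm_yM$ is free over $B/\fm_yB$, say of rank $r\geq1$. Lifting a basis
gives an exact sequence
\[
  0\to N\to B^r\to M\to0 .
\]
It remains exact modulo $\fm_y$, because $M$ is flat over $\cO_{Y,y}$.
Hence $N=\fm_yN$, and $N=0$ by (G1) and Nakayama's lemma.

Being coherent, $\cG$ is then free of rank $r$ on an open neighborhood
$\Omega$ of $w$. In particular $\Omega\subset p(X)$, so $f(X)$ contains
the image of $\Omega$ in $Y$. As a map of topological spaces,
$\A^d_Y\to Y$ is the restriction of
$(\A^{m+d}_\cA)^\An\to(\A^m_\cA)^\An$ to the preimage of $Y$. It is open
by Theorem~B, so $f(X)$ is a neighborhood of $y$. \qed

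\begin{Rmk}\label{R:an}
Over a general Banach ring, the conclusion can fail even for the zero
locus of one analytic function. Let $\cA$ be the ring of eventually
constant sequences in a field $k$, with the trivial norm and with
idempotents $e_j$. Then $\cM(\cA)=\N\cup\{\infty\}$. All its local rings
equal $k$, so flatness over it is automatic. The series
$h=\sum_je_jz^j$ defines an analytic function on the open subset
$\{0<|z|<1\}$ of the affine line. It vanishes identically over $\infty$
and has no zeros elsewhere. So the image of $\{h=0\}$ is $\{\infty\}$,
which is not open.
\end{Rmk}

\end{document}
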